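\documentclass[3p]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newproof{proof}{Proof}

\def\balpha{{\boldsymbol{\alpha}}}
\def\bbeta{{\boldsymbol{\beta}}}
\def\bgamma{{\boldsymbol{\gamma}}}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill~$\Box$\doendproof}

\begin{document}
\title{A short proof that the ordinal of an ordinal grammar is computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ordinal grammar is a context-free grammar that generates a lexicographically well-ordered language
and in which the language of every nonterminal is prefix-free.
Gelle and Iv\'an proved that the Cantor normal form of the generated ordinal can be computed from the grammar,
so that isomorphism of algebraic ordinals is decidable.
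We give a short, self-contained proof. After a routine normalization, the order type of every
sentential form is a power of $\omega$. The exponents are given by a maximum over the productions,
and the order type of the whole language is obtained by sorting finitely many such powers
according to the suprema of their languages.
\end{abstract}

\maketitle

\section{Introduction}

A linear order can be specified by recursion, in the same way as a language or a program.
The least solution of $F=1+F$ is $\omega$, and adding the equation $E=F+E$ produces $\omega^2$.
The orders defined by finite systems of this kind, built from $1$ and $+$, are called \emph{regular}.
If the unknowns may also be functions of linear orders, one obtains the \emph{algebraic} orders.
The regular ordinals are those below $\omega^\omega$, and the algebraic ordinals are those below
$\omega^{\omega^\omega}$; see Bloom and \'Esik~\cite{BE}.

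Following Courcelle~\cite{Courcelle}, such orders are studied as frontiers of infinite trees, or equivalently
as prefix-free languages under the lexicographic ordering.
Isomorphism is decidable for regular orders~\cite{Thomas}, even in polynomial time~\cite{LM}.
For context-free languages it is undecidable~\cite{EsikUndec}, although one can decide whether a
context-free language is well-ordered~\cite{EsikScat}, and the order type is then again below
$\omega^{\omega^\omega}$~\cite{EI}. Bloom and \'Esik~\cite{BE} introduced ordinal grammars and translated
systems defining ordinals into them. Gelle and Iv\'an~\cite{GI} then proved that the order type of an
ordinal grammar is computable.

The proof in~\cite{GI} has two main parts. The language of a recursive nonterminal is cut into an $\omega$-sum, whose
pieces are estimated in a case analysis involving a finiteness test for the image of a context-free
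language under a sequential transducer. The start symbol is then handled by an algorithm that repeatedly takes left quotients
and calls itself, and whose correctness and termination are shown by transfinite induction.

In this paper we prove the same theorem more simply. The starting point is that the language of a recursive
nonterminal embeds into each of its nonempty final segments, so its order type is a power of $\omega$.
In~\cite{GI} this can be read off from the outcome of the case analysis; here it is proved first, and it lets us describe
each sentential form by just an exponent and a supremum. The $\omega$-sums and the transducer then give way to one induction on the length
of a word (Theorem~\ref{thm-degree}), and the recursive algorithm gives way to a closed formula (Lemma~\ref{lem-sort}).

Several ingredients are taken from earlier work. The product formula, the periodic upper bound for a recursive nonterminal,
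and the invariance of the order type within a component are due to Bloom and \'Esik~\cite{BE}.
The normal form is a small variation on that of~\cite{GI}, which also contains the computation of suprema and the shape of
component productions; Theorem~\ref{thm-degree} is a compact counterpart of the three-case formula given there.
The bound on unions is Carruth's~\cite{Carruth}. All of these are proved below, so the main theorem depends only on textbook facts about
ordinals and grammars.

\section{Notation}

\subsection*{Linear orders, ordinals}

We write $o(I)$ for the order type of a well-ordered set $I$, and $I^{<x}$ for $\{y\in I:y<x\}$.
Besides ordinary ordinal arithmetic, we use the following standard facts about a well-ordered set $I$ and ordinals
$\gamma,\delta,\theta$ (see~\cite{Rosenstein}).
\begin{itemize}
\item[(O1)] Subsets of $I$ have type at most $o(I)$, and proper initial segments have type less than $o(I)$.
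If $o(I^{<x})<\theta$ for all $x\in I$, then $o(I)\leq\theta$.
\item[(O2)] For nonempty $I$, the ordinal $o(I)$ is a power of $\omega$ (possibly $\omega^0=1$) if and only if
every nonempty final segment of $I$ has type $o(I)$.
\item[(O3)] If $f:I\to I$ is strictly increasing, then $x\leq f(x)$ for all $x\in I$.
\item[(O4)] $\gamma+\delta=\delta$ if and only if $\gamma\times\omega\leq\delta$.
\end{itemize}

\begin{lemma}\label{lem-union}
If $A$ and $B$ are well-ordered subsets of a linear order and $o(B)<\omega^\delta$, then $o(A\cup B)<o(A)+\omega^\delta$.
In particular, a finite union of sets of type less than $\omega^\delta$ has type less than $\omega^\delta$.
\end{lemma}
\begin{proof}
Let $\oplus$ be the natural sum, which adds Cantor normal forms coefficientwise and is strictly increasing in both arguments.
The map $x\mapsto o(A^{<x})\oplus o(B^{<x})$ is strictly increasing on $A\cup B$, and its values are less than
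$o(A)\oplus o(B)$. Hence $o(A\cup B)\leq o(A)\oplus o(B)$. The latter ordinal has the same terms of exponent at least $\delta$ as $o(A)$,
so it is less than $o(A)+\omega^\delta$. The second claim follows since $o(A)+\omega^\delta=\omega^\delta$ when $o(A)<\omega^\delta$.
\end{proof}

\subsection*{Order types of context-free languages}

Let $\Sigma$ be a finite, linearly ordered alphabet. For finite or infinite words $x,y$ over $\Sigma$, write $x<_sy$ if
they differ at some position where both have a letter, and $x$ has the smaller letter at the first such position.
The \emph{lexicographic ordering} is given by: $x<y$ if $x<_sy$ or $x$ is a proper prefix of $y$.
Languages consist of finite words, but their suprema are taken among finite and infinite words.

A language is \emph{prefix-free} if none of its words is a proper prefix of another. On such a language, $<$ coincides with $<_s$.
The relation $<_s$ between finite words survives appending arbitrary words to either side.
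So if $K$ is prefix-free, the words of $KL$ are ordered first by their factor in $K$ and then by their factor in $L$.
For well-ordered $K$ and $L$ this gives
\begin{equation}\label{eq-product}
o(KL)=o(L)\times o(K)\qquad(K\text{ prefix-free}).
\end{equation}

Let $G=(N,\Sigma,P,S)$ be a context-free grammar. A \emph{sentential form} is any $\balpha\in(N\cup\Sigma)^*$;
it is an \emph{alternative} of $X\in N$ if $X\to\balpha$ is a production. We write $L(\balpha)$ for the set of
terminal words derivable from $\balpha$, and $L(\Delta)=\bigcup_{\balpha\in\Delta}L(\balpha)$ for a set $\Delta$ of sentential forms.
We call $G$ an \emph{ordinal grammar} if $L(G)=L(S)$ is well-ordered and $L(X)$ is prefix-free for every $X\in N$.

\section{Ordinal grammars}

We first bring the grammar into a form in which every nonterminal is recursive. The price is that the start symbol is replaced by
a finite set of sentential forms.

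\begin{lemma}\label{lem-normal}
From an ordinal grammar $G$ one can compute a finite set of productions and a finite set $\Delta$ of sentential forms
such that $L(\Delta)=L(G)$ and, for each nonterminal $X$,
\begin{itemize}
\item[\textup{(N1)}] $L(X)$ is nonempty, prefix-free and well-ordered;
\item[\textup{(N2)}] every alternative of $X$ begins with a terminal;
\item[\textup{(N3)}] $X$ occurs in one of its own alternatives.
\end{itemize}
\end{lemma}
\begin{proof}
If $L(G)$ is empty, or contains $\varepsilon$ and thus equals $\{\varepsilon\}$, take $\Delta=L(G)$ and no nonterminals.
Otherwise remove $\varepsilon$-productions, chain productions $X\to Y$ and useless nonterminals in the usual way~\cite{HU}.
Each surviving $X$ generates its former language minus $\varepsilon$. This language is nonempty and prefix-free. It is also well-ordered,
because $S\Rightarrow^*uXv$ for some $u,v\in\Sigma^*$, and $w\mapsto uwv$ embeds it into $L(G)$. So (N1) holds.

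The relation ``some alternative of $X$ begins with $Y$'' is acyclic. Indeed, a cycle would give $X\Rightarrow^+X\bbeta$
with $\bbeta\neq\varepsilon$, and so words $w,wz\in L(X)$ with $z\neq\varepsilon$. We may therefore process the nonterminals in an order in which each
such $Y$ precedes $X$, replacing every production $X\to Y\bbeta$ by the productions $X\to\bgamma\bbeta$, where $\bgamma$ ranges over
the current alternatives of $Y$. This achieves (N2).

Now put $\Delta=\{S\}$. While some $X$ violates (N3), substitute the alternatives of $X$ for its occurrences in $\Delta$ and in the other
productions, in all possible ways, and delete $X$. Each round removes a nonterminal and preserves (N2).
None of the substitutions changes $L(\Delta)$ or the language of a remaining nonterminal.
\end{proof}

From now on we work with productions satisfying (N1)--(N3).

\subsection{The order type of sentential forms}

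\begin{lemma}\label{lem-power}
For every sentential form $\balpha$, the language $L(\balpha)$ has order type $\omega^{d(\balpha)}$ for some ordinal $d(\balpha)$,
and it has a supremum $s(\balpha)$. Moreover:
\begin{enumerate}
\item[\textup{(a)}] $d(X_1\ldots X_n)=d(X_n)+\dots+d(X_1)$ for $X_1,\ldots,X_n\in N\cup\Sigma$, and $d(\balpha)=0$ if and only if $\balpha\in\Sigma^*$.
\item[\textup{(b)}] For each nonterminal $X$ one can compute $p\in\Sigma^+$ with $s(X)=p^\omega=ppp\ldots$\,.
For $u\in\Sigma^*$ and any $\bbeta$ we have $s(u)=u$ and $s(uX\bbeta)=u\,s(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be a nonterminal. By (N1)--(N3) we can find $p\in\Sigma^+$ and $q\in\Sigma^*$ with $X\Rightarrow^+pXq$.
Then $f(w)=pwq$ maps $L(X)$ into itself, and it is strictly increasing because it preserves $<_s$.
Let $w\in L(X)$. As $f(w)\neq w$, (O3) gives $w<f(w)<f^2(w)<\ldots$\,. By prefix-freeness, $w<_sf^n(w)=p^nwq^n$ for all $n\geq1$.
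For $n=|w|\geq 1$ the first difference lies inside the prefix $p^n$, so
\[w<_sp^{|w|}.\]

Consequently $f^{|w|}(L(X))$ is a copy of $L(X)$ lying entirely above $w$. As $w$ was arbitrary, (O1) and (O2) show that $o(L(X))$
is a power of $\omega$, and its exponent is positive because $L(X)$ is infinite. A terminal has order type $\omega^0$.
Formula~\eqref{eq-product} now gives the existence of $d(\balpha)$ and part (a).

The displayed inequality also shows that $x<_sup^\omega$ for every $x\in L(uX\bbeta)$. On the other hand, every word below $up^\omega$ is below
some $up^n$, which is a prefix of a word of $L(uX\bbeta)$. Hence $s(uX\bbeta)=up^\omega$, and in particular $s(X)=p^\omega$.
The equality $s(u)=u$ is trivial.
\end{proof}

We call $d(\balpha)$ the \emph{degree} of $\balpha$, and record two consequences. First,
\begin{equation}\label{eq-initial}
o\bigl(L(\balpha)^{<x}\bigr)<\omega^{d(\balpha)}\qquad\text{for every finite word }x\leq s(\balpha).
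\end{equation}
Indeed, $L(\balpha)$ contains a word $\geq x$: this is clear if $x<s(\balpha)$, and if $x=s(\balpha)$, then $\balpha=x$ by Lemma~\ref{lem-power}(b).
Second, for each production $X\to\balpha$ we have $L(\balpha)\subseteq L(X)$, so $s(\balpha)\leq s(X)$ and
\begin{equation}\label{eq-production}
d(\balpha)\leq d(X),\qquad\text{with strict inequality if }s(\balpha)<s(X).
\end{equation}
For the strict inequality, choose $x\in L(X)$ above $s(\balpha)$ and apply~\eqref{eq-initial} to $L(X)^{<x}\supseteq L(\balpha)$.

\subsection{The order type of recursive nonterminals}

Draw an edge from $X$ to $Y$ when the nonterminal $Y$ occurs in an alternative $\balpha$ of $X$. Along such an edge,
$d(Y)\leq d(\balpha)\leq d(X)$. So all members of a strongly connected component $C$ of this graph have the same degree, which we denote by $d(C)$.
A production $X\to\balpha$ with $X\in C$ is a \emph{component production} of $C$ if $\balpha$ contains a member of $C$, and
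an \emph{escaping production} of $C$ otherwise.

\begin{lemma}\label{lem-shape}
Every component production of $C$ has the form $X\to uY\bbeta$, where $u\in\Sigma^+$, $Y\in C$, and $\bbeta$ contains no member of $C$.
It satisfies $s(X)=u\,s(Y)$ and $d(\bbeta)\times\omega\leq d(C)$.
\end{lemma}
\begin{proof}
Write the right-hand side as $\balpha=\bgamma Y\bbeta$, for any occurrence of a nonterminal $Y\in C$. Then
\[d(C)\;\geq\;d(\balpha)\;=\;d(\bbeta)+d(C)+d(\bgamma)\;\geq\;d(C)+d(\bgamma)\;\geq\;d(C),\]
so equality holds throughout. Thus $d(\bgamma)=0$, that is, $\bgamma$ is a terminal word $u$, which is nonempty by (N2).
Since this applies to every occurrence of a member of $C$, there is only one.
Next, $d(\balpha)=d(X)$ and~\eqref{eq-production} give $s(X)=s(\balpha)=u\,s(Y)$.
Finally $d(\bbeta)+d(C)=d(C)$, and (O4) applies.
\end{proof}

Define the \emph{weight} of a production $X\to\balpha$ of $C$ to be
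\[\begin{cases}
d(\balpha)+1&\text{if it is escaping and }s(\balpha)<s(X),\\
d(\balpha)&\text{if it is escaping and }s(\balpha)=s(X),\\
d(\bbeta)\times\omega&\text{if it is a component production }X\to uY\bbeta.
\end{cases}\]
Note that the degrees used here involve only nonterminals in components strictly below $C$.

\begin{theorem}\label{thm-degree}
The degree $d(C)$ is the largest weight of a production of $C$.
\end{theorem}
\begin{proof}
Let $\delta$ be the largest weight. By~\eqref{eq-production} and Lemma~\ref{lem-shape}, $\delta\leq d(C)$.
For the converse it suffices, by (O1), to prove that
\[o\bigl(L(X)^{<x}\bigr)<\omega^\delta\qquad\text{for all }X\in C\text{ and all finite words }x<s(X).\]
We use induction on $|x|$. By Lemma~\ref{lem-union} it is enough to show that $o(L(\balpha)^{<x})<\omega^\delta$ for each alternative $\balpha$ of $X$.

If $X\to\balpha$ is escaping and $s(\balpha)<s(X)$, then $d(\balpha)<\delta$, so even $L(\balpha)$ has type less than $\omega^\delta$.
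If it is escaping and $s(\balpha)=s(X)$, then~\eqref{eq-initial} gives $o(L(\balpha)^{<x})<\omega^{d(\balpha)}\leq\omega^\delta$.

Otherwise $\balpha=uY\bbeta$ as in Lemma~\ref{lem-shape}, and $x<u\,s(Y)$. If $u$ is not a prefix of $x$, then $x<u$ and $L(\balpha)^{<x}$ is empty.
So let $x=uy$. Then $|y|<|x|$ and $y<s(Y)$. Since $wz<y$ implies $w<y$, we have
\[L(\balpha)^{<x}\subseteq u\cdot L(Y)^{<y}\cdot L(\bbeta).\]
By~\eqref{eq-product} and the induction hypothesis, the right-hand side has order type
\[\omega^{d(\bbeta)}\times o\bigl(L(Y)^{<y}\bigr)\;<\;\omega^{d(\bbeta)}\times\omega^\delta\;=\;\omega^{d(\bbeta)+\delta}\;=\;\omega^\delta,\]
where the last step uses $d(\bbeta)\times\omega\leq\delta$ and (O4).
\end{proof}

\subsection{The order type of finite unions}

It remains to assemble $L(\Delta)$ from the languages $L(\balpha)$, $\balpha\in\Delta$. These may overlap and interleave, but their suprema
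and degrees determine the order type of the union.

\begin{lemma}\label{lem-sort}
Let $\Delta$ be a finite set of sentential forms. Let $s_1<\dots<s_m$ be the distinct values of $s$ on $\Delta$, and put
$\delta_i=\max\{d(\balpha):\balpha\in\Delta,\ s(\balpha)=s_i\}$. Then
\[o(L(\Delta))=\omega^{\delta_1}+\dots+\omega^{\delta_m}.\]
\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Write $L(\Delta)=A\cup B$, where $A$ is generated by the forms with supremum less than $s_m$, and
$B$ by those with supremum $s_m$. We have to show that $o(A\cup B)=o(A)+\omega^{\delta_m}$.

Choose $\balpha\in\Delta$ with $s(\balpha)=s_m$ and $d(\balpha)=\delta_m$. Either $A$ is empty or it is bounded by $s_{m-1}<s(\balpha)$, so the words of
$L(\balpha)$ lying above all of $A$ form a nonempty final segment of $L(\balpha)$. It has type $\omega^{\delta_m}$ by (O2). Hence
$o(A\cup B)\geq o(A)+\omega^{\delta_m}$.

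Conversely, let $x\in A\cup B$. Then $x\leq s_m$, so~\eqref{eq-initial} and Lemma~\ref{lem-union} give $o(B^{<x})<\omega^{\delta_m}$.
By Lemma~\ref{lem-union} again,
\[o\bigl((A\cup B)^{<x}\bigr)\leq o\bigl(A\cup B^{<x}\bigr)<o(A)+\omega^{\delta_m},\]
and (O1) finishes the proof.
\end{proof}

\begin{theorem}[Gelle and Iv\'an~\cite{GI}]\label{thm-main}
There is an algorithm that takes an ordinal grammar $G$ and returns the Cantor normal form of $o(L(G))$.
\end{theorem}
\begin{proof}
Normalize $G$ by Lemma~\ref{lem-normal}. By Lemma~\ref{lem-power}(b), the supremum of any sentential form is computable, as a finite word or as a word
$up^\omega$. Such words can be compared effectively, since $up^\omega$ and $vq^\omega$ are equal as soon as they agree on their first
$\max\{|u|,|v|\}+|p|\cdot|q|$ letters.

Compute the degrees of the nonterminals by Theorem~\ref{thm-degree} and Lemma~\ref{lem-power}(a), treating the components from the bottom up.
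Starting from $0$, this uses only sums, successors, multiplication by $\omega$ and maxima. So all degrees are less than $\omega^\omega$, and
the computation can be carried out on their Cantor normal forms.

Finally, form the sum in Lemma~\ref{lem-sort}. Delete each term that has a larger term somewhere to its right, and collect equal terms.
The result is the Cantor normal form of $o(L(\Delta))=o(L(G))$.
\end{proof}

For an example over $0<1$, take $\Delta=\{00W,\ 01Z,\ 110,\ 1X,\ 1Y\}$ with the productions
\[X\to1X\mid0,\qquad Y\to1Y\mid1X,\qquad Z\to1Z\mid0X,\qquad W\to1WX\mid0.\]
All four nonterminals have supremum $1^\omega$. Theorem~\ref{thm-degree} gives $d(X)=1$. It gives $d(Y)=1$ because $s(1X)=s(Y)$,
but $d(Z)=2$ because $s(0X)<s(Z)$. The production $W\to1WX$ yields $d(W)=\omega$.
The suprema of the members of $\Delta$ are $001^\omega<01^\omega<110<1^\omega$, the last occurring twice. Hence
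$o(L(\Delta))=\omega^\omega+\omega^2+1+\omega=\omega^\omega+\omega^2+\omega$.

Bloom and \'Esik~\cite{BE} showed that from a finite system of fixed point equations defining an ordinal one can compute an ordinal grammar
whose language has that order type. Since Cantor normal forms are unique, we recover the consequence drawn in~\cite{GI}.

\begin{corollary}
Given a finite system of fixed point equations that defines an ordinal, one can compute the Cantor normal form of that ordinal.
In particular, it is decidable whether two such systems define the same ordinal.
\end{corollary}

\section{Conclusion}

Once an ordinal grammar is normalized, its order type is found by one pass over the components followed by sorting.
As all degrees stay below $\omega^\omega$, the argument also reproves the bound $o(L(G))<\omega^{\omega^\omega}$ of~\cite{BE}.
The substitutions in Lemma~\ref{lem-normal} can enlarge the grammar considerably, and we have not tried to optimize the running time.

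Prefix-freeness is essential to our argument, most visibly in~\eqref{eq-product}. For arbitrary context-free grammars generating
well-ordered languages, Gelle and Iv\'an~\cite{GI2} computed the order type when it is less than $\omega^2$. We leave open whether
suprema and degrees can be used to treat all such grammars.

\end{document}
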